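\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact Solution of Finite Server Queues\\ Driven by Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Queues fed by a self-exciting Hawkes process have been solved exactly when there are infinitely many servers, but not when customers must wait. In this paper we solve the stationary single server queue, for every service distribution and every phase-type excitation kernel. The Pollaczek--Khinchine formulas for this queue contain infinitely many unknown boundary probabilities. We derive an explicit sequence of root equations for them and prove that these equations are complete. The boundary probabilities are then limits of ratios of explicit determinants, and the convergence is geometric with a rate that depends on neither the load nor the service distribution. The theorem holds for a general class of arrival processes generated by Markov branching. For the exponential kernel all roots are real and, under a mild condition on the service times, a simpler determinant converges faster than any geometric rate. For this kernel we also solve the Erlang-A queue, with any number of servers.
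\end{abstract}

\section{Introduction}

In many service systems one arrival brings on others. A trade provokes further trades, and a visitor to a webpage passes the link to her friends. The standard model of this behavior is the self-exciting process of Hawkes \cite{hawkes}. The manager of such a system needs to know what the resulting bursts do to waiting times. For Poisson arrivals, the answer is given by the formulas of Pollaczek--Khinchine and Erlang.

For Hawkes arrivals, exact results have been confined to systems in which nobody waits. Daw and Pender \cite{dp} obtain the moments of the $Hawkes/PH/\infty$ queue and reduce its generating function to one ordinary differential equation. Koops, Saxena, Boxma and Mandjes \cite{koops} treat marks and general kernels, and Gao and Zhu \cite{gz} prove Gaussian limits. The Erlang-A queue is posed as a problem in the conclusion of \cite{dp}, and Chen and Hong \cite{ch} point out the lack of analytic results even for one server. For that case the literature provides perfect simulation \cite{chen}, moment bounds and convergence rates \cite{ch}, and tail asymptotics for the related ruin problem \cite{ppt}. Even when each customer of a Poisson stream triggers just one further customer, the available methods are heuristics, bounds and truncation of the state space \cite{rma}.

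The obstacle is the boundary. If the arrivals are modulated by a \emph{finite} Markov chain, the queue is determined by the law of that chain during idle time \cite{luc}. This law can be found from the zeros of a determinant, because one can count the zeros and show that they give enough independent equations \cite{ght,dikm}. A Hawkes process needs infinitely many states. General representations exist in that setting \cite{miy}, but they involve infinite matrices that are themselves unknown. One must first find the equations, and then prove, without counting, that they suffice. Explicit spectra are familiar from fluid queues with many or infinitely many independent sources \cite{ams,kosten}, and those works are the closest in spirit to this one.

\subsection{Main Contributions of Paper}

We describe the answer first for the arrival process of \cite{dp}, with baseline intensity $\lambda^*$, jump size $\alpha$ and decay rate $\beta>\alpha$. Put $m=\alpha/\beta$ and $\lambda_\infty=\lambda^*/(1-m)$. Let the service time $B$ have mean $b$ and transform $g(s)=\E[e^{-sB}]$, and let $\rho=\lambda_\infty b<1$. For each $k\ge1$ the equation
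\begin{equation}\label{root}
x e^{m(1-x)}=g\big(\lambda^*(1-x)+k(\beta-\alpha x)\big)
\end{equation}
has one root $x_k\in(0,1)$. It defines a function $r_k(j)$, equal to $x_k^j$ times an explicit polynomial in $j$ of degree $k$. Let $\Delta_n$ be the determinant with top row $(1,\dots,1)$ and further rows $(r_k(0),\dots,r_k(n))$, $1\le k\le n$. Let $\Delta_n'$ be the same determinant with top row $(0,1,\dots,n)$. For phase-type or deterministic service, among others, the mean stationary workload is
\begin{equation}\label{meanintro}
\E[W]=\frac{\lambda_\infty}{2(1-\rho)}\Big(\mathrm{Var}(B)+\frac{b^2}{(1-m)^2}\Big)
-\frac{b}{1-m}\Big(\frac{m\lambda_\infty}{\beta}-\lim_{n\to\infty}\frac{\Delta_n'}{\Delta_n}\Big),
\end{equation}
and the limit is approached faster than any geometric rate (Theorem~\ref{hill}).

Our main results, Theorems~\ref{complete} and~\ref{main}, are considerably more general. Together with Proposition~\ref{pk} they give the full stationary laws of the queue length and the workload, for every service distribution with $\rho<1$ and every phase-type kernel. They also cover mutually exciting, marked and shot-noise arrivals. Theorem~\ref{erlang} solves the Erlang-A queue with the exponential kernel. To our knowledge these are the first exact solutions of Hawkes queues with waiting. They are exact in the sense of a convergent infinite determinant with explicit entries; we do not claim a finite closed form.

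The single server proof rests on two ideas. First, the moment equations that close in the infinite server queue \cite{dp,dpmat,koops} still close after an exponential tilt, and these finite systems supply the roots. Second, the root equations say that a certain analytic interpolation vanishes to high order at a model in which each cluster arrives all at once. The Schwarz lemma carries this information to the true model.

\subsection{Organization of Paper}

Section~\ref{sec:arr} defines the arrival processes and derives their tilted moment equations. Section~\ref{sec:one} solves the single server queue, and Section~\ref{sec:erl} solves the Erlang-A queue. We write $[z^k]$ for coefficient extraction, and $C$ and $\delta$ for positive constants that may change from line to line. For $i\in\mathbb N^d$ we put $|i|=\sum_a i_a$ and $\xi^i=\prod_a\xi_a^{i_a}$. The recurring notation is collected below.

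\begin{center}
\begin{tabularx}{\textwidth}{c|X}
Symbol & Definition\\ \hline
$N_t$, $K_t$ & Number of arrivals in $(0,t]$, vector of particles alive at time $t$\\
$x(z)$, $x_0(z)$ & Generating functions of the customers descending from a particle, and from an immigration event\\
$\eta(z)$ & Equal to $\lambda^*(1-x_0(z))$\\
$G$, $g$, $b$ & Service distribution, its Laplace transform, its mean\\
$T_k$ & Sum of $k$ independent service times, independent of the arrivals\\
$\ell_i$ & Stationary probability that the system is empty and $K_t=i$\\
$\nu(h)$, $\|\nu\|_R$ & Equal to $\sum_i\nu_ih(i)$ and $\sum_i|\nu_i|R^{|i|}$\\
$\one$ & The vector of all ones
\end{tabularx}
\end{center}

\section{Hawkes Arrival Process}\label{sec:arr}

\subsection{Branching Arrival Processes}

A Hawkes process with kernel $h$ has intensity $\lambda_t=\lambda^*+\int_{(-\infty,t)}h(t-u)\dd N_u$, where $m=\int h\in(0,1)$. Equivalently \cite{ho}, immigrants arrive at rate $\lambda^*$, and every arrival has a Poisson$(m)$ number of children, who arrive after independent delays with density $h/m$. If this density is of phase type, the children still to arrive form a Markov branching process; see \cite{oakes} for the exponential case. This is the only structure we need.

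\begin{definition}
A \emph{branching arrival process} has particles of types $1,\dots,d$, which evolve independently. A particle of type $a$ dies at rate $\beta_a>0$. Its death creates a random vector of new particles and a random number of customers, with joint generating function $\phi_a(\xi,z)$. Immigration events occur at Poisson rate $\lambda^*>0$ and create particles and customers with generating function $\phi_0(\xi,z)$. We assume the following.
\begin{enumerate}
\item Each $\phi_a$ is finite at some point whose coordinates all exceed $1$.
\item The eigenvalues of the matrix $J_{aa'}=\beta_a\big(\partial_{\xi_{a'}}\phi_a(\one,1)-1_{\{a=a'\}}\big)$ have negative real parts.
\item A particle of any type, and an immigration event, has a positive probability of eventually producing a customer.
\end{enumerate}
\end{definition}

For a Hawkes process with a phase-type kernel, the particles are the pending children and the type is the current phase of the delay. The kernel $\alpha e^{-\beta t}$ corresponds to
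\begin{equation}\label{expk}
d=1,\qquad \beta_1=\beta,\qquad \phi_0(\xi,z)=\phi_1(\xi,z)=z\varphi(\xi),\qquad \varphi(\xi)=e^{m(\xi-1)}.
\end{equation}
In that case $K_t$ is Poisson with mean $(\lambda_t-\lambda^*)/\beta$, given the past arrivals. Other choices give superposed mutually exciting streams, light-tailed marks, shot-noise and dynamic contagion processes with light-tailed jumps \cite{dz}, and the triggered arrivals of \cite{rma} with phase-type delays.

A \emph{cluster} consists of everything that descends from one immigration event. Let $x_a(z)$ and $x_0(z)$ be the generating functions of the total number of customers that descend from a type $a$ particle and that belong to a cluster, respectively. With $x=(x_1,\dots,x_d)$ we have $x_a(z)=\phi_a(x(z),z)$ for $0\le a\le d$, and $|x_a(z)|<1$ for $|z|<1$. The arrival rate is $\lambda_\infty=\lambda^*x_0'(1)$, and we put $\eta(z)=\lambda^*(1-x_0(z))$.

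Write $\E_i$ for expectation given $K_0=i$. For $|z|\le1$ let $P_t(z)_{ij}=\E_i[z^{N_t};K_t=j]$, and let $D(z)$ be the rate matrix of this semigroup. The branching property gives the standard formula
\begin{equation}\label{affine}
\E_i\big[z^{N_t}\xi^{K_t}\big]=X_t^{\,i}\exp\Big(\lambda^*\int_0^t\big(\phi_0(X_u,z)-1\big)\dd u\Big),
\end{equation}
where $X$ starts at $\xi$ and its coordinates solve $\dot X_{t,a}=\beta_a(\phi_a(X_t,z)-X_{t,a})$.

\begin{lemma}\label{expmom}
Let $R>1$ satisfy $\phi_0(R\one,1)<\infty$. There are $R_0\in(1,R)$ and $C,\delta>0$, not depending on $\lambda^*$, such that in the absence of immigration
\[
\E_i\big[R_0^{|K_t|};K_t\ne0\big]\le CR^{|i|}e^{-\delta t}.
\]
For a single cluster of age $t$ the same expectation is at most $Ce^{-\delta t}$. In steady state, $\E[R_0^{|K|}]<\infty$.
\end{lemma}

\begin{proof}
The vector $v=\int_0^\infty e^{Jt}\one\dd t$ is positive and $Jv=-\one$. For $\xi=\one+\epsilon v$ we therefore have $\beta_a(\phi_a(\xi,1)-\xi_a)=-\epsilon+O(\epsilon^2)$. Choose $\epsilon$ so small that these numbers are negative and $\max_a\xi_a\le R$. Then $\xi^{K_t}$ is a supermartingale. Take $R_0^2=\min_a\xi_a$. Since $\PP_i(K_t\neq0)\le\E_i|K_t|\le C|i|e^{-2\delta t}$, the first bound follows from the Cauchy--Schwarz inequality. Averaging over the particles created by an immigration event gives the second. Summing over the Poisson process of clusters gives $\log\E[R_0^{|K|}]\le\lambda^*C/\delta$.
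\end{proof}

\subsection{Tilted Moment Equations}

Fix $n$ and $|z|\le1$. For multi-indices $j$ with $|j|\le n$, define functions of $i\in\mathbb N^d$ by
\[
f_j(i;z)=[u^j]\,(x(z)+u)^i=\prod_{a=1}^d\binom{i_a}{j_a}x_a(z)^{i_a-j_a},
\]
and collect them in a row vector $f(z)$. In the open unit disc each $f_j$ is analytic in $z$, with values in the bounded functions of $i$. With $x=x(z)$, put
\[
\mathcal L_z=\lambda^*\big(\phi_0(x+u,z)-1\big)+\sum_{a=1}^d\beta_a\big(\phi_a(x+u,z)-x_a-u_a\big)\frac{\partial}{\partial u_a}.
\]
Define the finite matrix $M=M_n(z)$ by $M_{lj}=-[u^j]\,\mathcal L_zu^l$ for $|l|,|j|\le n$. It is analytic in the open disc and continuous on the closed disc.

\begin{lemma}\label{closure}
We have $D(z)f(z)=-f(z)M$ and $P_t(z)f(z)=f(z)e^{-tM}$. The number $\eta(z)$ is a simple eigenvalue of $M$, whose right eigenvector is the unit vector with index $0$. There is $\delta>0$, independent of $z$, such that every other eigenvalue $\kappa$ satisfies $\mathrm{Re}\,\kappa\ge\mathrm{Re}\,\eta(z)+\delta$.
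\end{lemma}

\begin{proof}
The transition rates give $\sum_kD(z)_{ik}(x+u)^k=\mathcal L_z(x+u)^i$. Because $x_a=\phi_a(x,z)$, the coefficient of $\partial/\partial u_a$ vanishes at $u=0$. Thus $\mathcal L_z$ does not lower degrees, and comparing coefficients of $u^j$ gives $Df=-fM$. The functions $f_j$ grow at most polynomially and $K_t$ has locally bounded moments of all orders, so Dynkin's formula gives the second identity.

The matrix $M$ is block triangular by degree. Its block of degree $k$ represents $\eta(z)-(J(z)u)\cdot\nabla$ on homogeneous polynomials of degree $k$, where $J(z)$ is defined like $J$ but with the derivatives taken at $(x(z),z)$. The eigenvalues of this block are
\begin{equation}\label{eigs}
\eta(z)+\gamma_{a_1}(z)+\dots+\gamma_{a_k}(z),
\end{equation}
where $\gamma_1(z),\dots,\gamma_d(z)$ are the eigenvalues of $-J(z)$. For $s\ge\max_a\beta_a$ we have $|J(z)+sI|\le J+sI$ entrywise. Hence $|e^{tJ(z)}|\le e^{tJ}$, and so $\mathrm{Re}\,\gamma_a(z)\ge\delta$.
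\end{proof}

\section{$Hawkes/G/1$ Queue}\label{sec:one}

In this section we first express the queue in terms of its boundary probabilities, and then determine these probabilities. Until Subsection~\ref{ss:exp} the input is an arbitrary branching arrival process.

\subsection{Model Definitions and Technical Lemmas}

Customers are served in order of arrival by one server. The service times are positive, i.i.d.\ with distribution $G$, and independent of the arrivals. We assume only that $\rho=\lambda_\infty b<1$. The input is stationary and ergodic, so the Loynes construction gives a stationary workload $W$ and number in system $Q$, with $\PP(W=0)=1-\rho$; see \cite{bb}. Define
\[
\ell_i=\PP(Q=0,K=i),\qquad L(\xi)=\sum_i\ell_i\xi^i,\qquad A(z)=\int P_t(z)\,G(\mathrm dt).
\]
Let $Y(z)_j=\E[z^Q;K=j]$. Let $v(z)_j=\sum_rv_{rj}z^r$, where $v_{rj}$ is the rate at which services begin with $r$ other customers waiting and $K=j$. These rates sum to $\lambda_\infty$. We regard $\ell$, $Y$ and $v$ as row vectors. The next lemma is classical for finitely many phases \cite{luc}.

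\begin{lemma}\label{balance}
For $|z|\le1$,
\[
v(z)\big(z-A(z)\big)=\ell D(z),\qquad Y(z)\big(z-A(z)\big)=(z-1)\,\ell A(z).
\]
\end{lemma}

\begin{proof}
The vector $\ell D(z)$ is summable because $\E|K|<\infty$. Service completions, counted by the number of customers left behind, have rate generating function $v(z)A(z)$. A service begins after a completion that leaves somebody behind, or at an arrival to the empty system. Hence
\[
zv(z)=v(z)A(z)-v(0)A(0)+\ell\big(D(z)-D(0)\big).
\]
Balance of the flows through the idle states reads $v(0)A(0)+\ell D(0)=0$, and the first identity follows.

Decomposing busy time according to the start of the current service gives
\[
Y(z)=\ell+zv(z)\int_0^\infty P_t(z)(1-G(t))\dd t.
\]
Multiply by $z-A(z)$, which commutes with $P_t(z)$. Integration by parts gives $\ell D\int_0^\infty P_t\,(1-G(t))\dd t=\ell(A-I)$, and the second identity follows.
\end{proof}

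\subsection{Generating Functions and Mean of the $Hawkes/G/1$ Queue}

Put $\Phi_t(z)=\sum_i\ell_i\E_i[z^{N_t}]$. By Equation~\ref{affine} with $\xi=\one$,
\[
\Phi_t(z)=L(X_t)\exp\Big(\lambda^*\int_0^t\big(\phi_0(X_u,z)-1\big)\dd u\Big).
\]
The following formulas are of the type introduced by Bene\v{s} \cite{benes}.

\begin{proposition}\label{pk}
For $|z|=1$ with $\eta(z)\ne0$, and for real $\omega$ with $\eta(g(-\ii\omega))\ne0$,
\[
\E[z^Q]=(z-1)\sum_{k\ge1}z^{-k}\,\E[\Phi_{T_k}(z)],\qquad
\E[e^{\ii\omega W}]=\ii\omega\int_0^\infty e^{-\ii\omega t}\,\Phi_t\big(g(-\ii\omega)\big)\dd t .
\]
The excluded values form discrete sets, so these formulas determine both laws. If $S$ denotes the total service requirement of a cluster, then
\begin{equation}\label{mean}
\E[W]=\frac{\lambda^*\E[S^2]}{2(1-\rho)}-b\sum_{a=1}^dx_a'(1)\Big(\E[K_a]-\frac{\partial_aL(\one)}{1-\rho}\Big).
\end{equation}
\end{proposition}

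\begin{proof}
The excluded values are those at which the characteristic function of the cluster size, or of $S$, equals one. Such sets are discrete. If $\eta(z)\ne0$ then $\mathrm{Re}\,\eta(z)>0$. Since $\phi_0(X_u,z)\to x_0(z)$, Equation~\ref{affine} shows that $\sup_i|\E_i[z^{N_t}]|$ decays exponentially in $t$. Iterating Lemma~\ref{balance} gives
\[
Y\one=(z-1)\sum_{k=1}^nz^{-k}\ell A^k\one+z^{-n}YA^n\one,
\]
and the last term tends to zero. This is the first formula.

Let $Z_t$ be the work arriving in $(0,t]$, minus $t$. The function $u\mapsto W_u-Z_u$ is absolutely continuous with derivative $1_{\{W_u=0\}}$, so
\[
e^{\ii\omega W_t}=e^{\ii\omega(W_0+Z_t)}+\ii\omega\int_0^te^{\ii\omega(Z_t-Z_u)}1_{\{W_u=0\}}\dd u .
\]
Take expectations, use the Markov property at times $0$ and $u$, and let $t\to\infty$. This is the second formula.

Finally, let $U_t$ be the total service requirement of the future customers who descend from the particles alive at time $t$. The process $W+U$ jumps by an independent copy of $S$ at each immigration event, and it decreases at unit rate exactly when $W>0$. Rate conservation gives
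\[
\E[e^{-s(W+U)}]=\frac{(1-\rho)s}{s-\lambda^*(1-\E[e^{-sS}])}\;\E[e^{-sU}\mid W=0].
\]
The first factor is the transform of an $M/G/1$ workload. Taking means and using $\E[U\mid K,W]=b\sum_ax_a'(1)K_a$ gives Equation~\ref{mean}.
\end{proof}

Everything now depends on the infinite vector $\ell$.

\subsection{Root Equations and Their Completeness}

Let $g(M)=\int e^{-tM}G(\mathrm dt)$, so that $A(z)f(z)=f(z)g(M)$ by Lemma~\ref{closure}. Define
\[
F_n(z)=f(z)\big(z-g(M_n(z))\big)^{-1},\qquad \psi(z)=g(\eta(z)).
\]
The function $\psi$ is a probability generating function with mean $\rho$. Thus $|1-\psi(z)|\le\rho|1-z|$, and $z=1$ is the only solution of $z=\psi(z)$ in the closed disc. Every other eigenvalue of $g(M)$ has modulus at most $g(\delta)<1$. Consequently $F_n$ has finitely many poles in the open disc. By Equation~\ref{eigs}, each pole solves one of the scalar equations
\begin{equation}\label{genroot}
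z=g\big(\eta(z)+\gamma_{a_1}(z)+\dots+\gamma_{a_k}(z)\big),\qquad 1\le k\le n .
\end{equation}

\begin{definition}
The space $\mathcal V_n$ of \emph{root functions} is the span of all coefficients of the principal parts of the entries of $F_n$ at its poles in the open unit disc.
\end{definition}

This space has finite dimension and is computed from a finite matrix. A pole $z$ contributes linear combinations of derivatives of $\xi\mapsto\xi^i$ at $\xi=x(z)$. In particular, root functions tend to zero as $|i|\to\infty$. The definition requires no assumption on the multiplicity of the roots.

\begin{proposition}\label{rooteq}
We have $\ell(1)=1-\rho$, and $\ell(r)=0$ for every $n$ and every $r\in\mathcal V_n$.
\end{proposition}

\begin{proof}
Apply the first identity of Lemma~\ref{balance} to $f(z)$, which gives $vf\,(z-g(M))=-\ell fM$. In the open disc $\mathrm{Re}\,\eta>0$, so $M$ is invertible. Hence $\ell F_n=-vfM^{-1}$ has no poles there.
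\end{proof}

The central result of this paper is the converse, in a quantitative form.

\begin{theorem}\label{complete}
For every $R>1$ there are $C<\infty$ and $q<1$ with the following property. If a complex vector $\nu$ has $\|\nu\|_R<\infty$, $\nu(1)=0$ and $\nu(r)=0$ for all $r\in\mathcal V_n$, then
\[
\|\nu\|_1\le Cq^n\|\nu\|_R .
\]
The number $q$ depends only on $R$ and on the $\beta_a$ and $\phi_a$. In particular, $\ell$ is the only exponentially decaying solution of the equations in Proposition~\ref{rooteq}.
\end{theorem}

\begin{proof}
We may decrease $R$ so that Lemma~\ref{expmom} applies. Fix $R_1\in(1,R_0)$ and let
\[
\Omega=\{\tau\in\mathbb C:\ |1-\tau|+R_1|\tau|<R_0\}.
\]
This is a bounded convex domain that contains $0$ and $1$. Fix $\xi\in\mathbb C^d$ with $\max_a|\xi_a|\le R_1$. For $\tau\in\Omega$ put $\xi_\tau(z)=(1-\tau)x(z)+\tau\xi$ and
\begin{equation}\label{Itau}
\mathcal I(\tau)=\sum_{k\ge0}\ [z^k]\sum_i\nu_i\,\E_i\Big[z^{N_{T_k}}\,\xi_\tau(z)^{K_{T_k}}\Big].
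\end{equation}
At $\tau=0$ every particle is replaced by all of its future customers, so clusters are counted as batches. At $\tau=1$ only actual arrivals are counted. The use of this deformation is modeled on the Hartogs continuity principle from several complex variables.

\medskip\noindent\emph{Step 1: $|\mathcal I(\tau)|\le C\|\nu\|_R$ on $\Omega$.}
The coefficients of $\xi_\tau(z)$ are bounded in modulus by those of $\bar\xi(z)=|1-\tau|x(z)+R_1|\tau|\one$, and $\bar\xi_a(1)<R_0$. By the branching property,
\[
\E_i\big[z^{N_t}\bar\xi(z)^{K_t}\big]=U_t(z)\exp\Big(\lambda^*\int_0^t(V_u(z)-1)\dd u\Big),
\]
where $U_t$ is the same expectation without immigration and $V_u$ is the one for a single cluster of age $u$. Let $U_t^+$ and $V_u^+$ be the contributions from the event that some particle is still alive. On the complementary event all customers have already arrived. Writing $\preceq$ for the coefficientwise order, we get
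\[
U_t\preceq x(z)^i+U_t^+,\qquad V_u\preceq x_0(z)+V_u^+ .
\]
By Lemma~\ref{expmom}, $U_t^+(1)\le CR^{|i|}e^{-\delta t}$, and the series $V^*=\exp(\lambda^*\int_0^\infty V_u^+\dd u)$ has $V^*(1)\le C$. Therefore
\[
\E_i\big[z^{N_t}\bar\xi(z)^{K_t}\big]\preceq\big(x(z)^i+U_t^+(z)\big)V^*(z)\,e^{-t\eta(z)} .
\]
Now average over $t=T_k$. The coefficients of the term containing $U^+$ sum to at most $CR^{|i|}g(\delta)^k$, which is summable in $k$. The other term becomes $x(z)^iV^*(z)\psi(z)^k$. For $s\ge0$, the sum $\sum_k[z^k]z^s\psi(z)^k$ is the expected number of visits to $-s$ of a random walk with drift $\rho-1$. This is at most the expected number of visits to $0$, which is finite. Since $x(1)^iV^*(1)\le C$, the claimed bound follows, uniformly in $\tau$ and $\xi$.

The same bound holds for the partial sums in Equation~\ref{Itau}, which are analytic in $\tau$. By Vitali's theorem $\mathcal I$ is analytic, and the series may be differentiated term by term.

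\medskip\noindent\emph{Step 2: $[\tau^p]\,\mathcal I=0$ for $0\le p\le n$.}
Let $y(z)$ be the column vector with entries $y_j=(\xi-x(z))^j1_{\{|j|=p\}}$. Since $\xi_\tau=x+\tau(\xi-x)$, we have $[\tau^p]\,\xi_\tau(z)^i=f(i;z)y(z)$. By Lemma~\ref{closure} and Abel's theorem,
\begin{equation}\label{abel}
[\tau^p]\,\mathcal I=\sum_{k\ge0}[z^k]\,\nu f\,g(M)^ky=\lim_{s\uparrow1}\frac1{2\pi\ii}\oint_{|z|=1}\nu f\,\big(z-s\,g(M)\big)^{-1}y\dd z .
\end{equation}
Let $\Pi(z)$ be the spectral projection of $M$ for the eigenvalue $\eta(z)$. By Lemma~\ref{closure} it is analytic in the open disc and continuous on the closed disc. Moreover $f(i;z)\Pi y=x(z)^i\chi(z)$ for a scalar function $\chi$ with the same regularity. Put $\hat\nu(z)=\sum_i\nu_ix(z)^i$. The integrand in Equation~\ref{abel} equals
\[
\frac{\hat\nu(z)\chi(z)}{z-s\psi(z)}+\nu f\,\big(z-s\,g(M)\big)^{-1}(I-\Pi)y .
\]

By Rouch\'e's theorem the first denominator has exactly one zero $z_s$ in the disc. As $s\uparrow1$ every limit point of $z_s$ solves $z=\psi(z)$, so $z_s\to1$. The residue has modulus at most $|\hat\nu(z_s)\chi(z_s)|/(1-\rho)$. It tends to zero because $\hat\nu(1)=\nu(1)=0$.

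On the range of $I-\Pi$ the spectral radius of $g(M)$ is at most $g(\delta)<1$. The second term therefore converges uniformly on the circle to its value at $s=1$, and that function is continuous on $g(\delta)<|z|\le1$. In the open disc it equals $\nu F_ny-\hat\nu\chi/(z-\psi)$, which is analytic because $\nu$ annihilates $\mathcal V_n$. Its integral is zero by Cauchy's theorem.

\medskip\noindent\emph{Step 3: continuation to $\tau=1$.}
Map $\Omega$ conformally onto the unit disc with $0\mapsto0$, and let $q<1$ be the modulus of the image of $1$. By Steps 1 and 2 and the Schwarz lemma, $|\mathcal I(1)|\le Cq^n\|\nu\|_R$. On the other hand,
\[
\mathcal I(1)=\sum_j(\nu\Gamma)_j\,\xi^j,\qquad\text{where}\quad\Gamma_{ij}=\sum_{k\ge0}\PP_i\big(N_{T_k}=k,\ K_{T_k}=j\big).
\]
Cauchy's estimate in $\xi$ gives $|(\nu\Gamma)_j|\le Cq^nR_1^{-|j|}\|\nu\|_R$. Summing over $j$, we obtain $\|\nu\Gamma\|_1\le Cq^n\|\nu\|_R$.

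\medskip\noindent\emph{Step 4: removal of $\Gamma$.}
The pairs $(N_{T_k}-k,K_{T_k})$ form a Markov chain. Let $H_{ij}$ be the probability that, starting from $(0,i)$, its first coordinate returns to $0$ and the first return occurs at $(0,j)$. Then $H$ is substochastic and $\Gamma=\sum_{k\ge0}H^k=I+\Gamma H$. Step 1 shows that $\sum_{i,j}|\nu_i|\Gamma_{ij}<\infty$. Hence $\nu=\nu\Gamma-(\nu\Gamma)H$, and $\|\nu\|_1\le2\|\nu\Gamma\|_1$.

This proves the inequality. Uniqueness follows by applying it to the difference of two solutions and letting $n\to\infty$.
\end{proof}

We can now write $\ell$ down. Fix $w\in(0,1)$ with $\E[w^{-|K|/2}]<\infty$, for instance $w=R_0^{-2}$. For a Hawkes process with a phase-type kernel one may take $w=m$: since $e^{1-m}<1/m$, the proof of Lemma~\ref{expmom} works with $\xi=m^{-1}\one$. Let $\langle h,h'\rangle=\sum_iw^{|i|}h(i)\overline{h'(i)}$. Let $r_0=1$, let $r_1,\dots,r_p$ be any basis of $\mathcal V_n$, and put
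\[
\mathcal D_n(h)=\det\begin{pmatrix}
\langle h,r_0\rangle&\cdots&\langle h,r_p\rangle\\
\langle r_1,r_0\rangle&\cdots&\langle r_1,r_p\rangle\\
\vdots&&\vdots\\
\langle r_p,r_0\rangle&\cdots&\langle r_p,r_p\rangle
\end{pmatrix}.
\]
Each $\langle r_k,r_l\rangle$ is a finite combination of derivatives of $\prod_a(1-w\xi_a\xi_a')^{-1}$, so no infinite sum is hidden in these entries.

\begin{theorem}\label{main}
Consider a single server queue with branching arrivals, an arbitrary service distribution, and $\rho<1$. There is $q<1$, depending on neither $\lambda^*$ nor $G$, such that for every function $h$ of at most polynomial growth
\[
\E[h(K)\mid Q=0]=\frac{\mathcal D_n(h)}{\mathcal D_n(1)}+O(q^n).
\]
The error bound is uniform over $|h|\le1$.
\end{theorem}

\begin{proof}
The functions $r_0,\dots,r_p$ are independent because root functions vanish at infinity, so $\mathcal D_n(1)>0$. Among all vectors $\nu$ with $\nu(r_0)=1-\rho$ and $\nu(r_k)=0$ for $1\le k\le p$, let $\ell^{(n)}$ minimize $\sum_iw^{-|i|}|\nu_i|^2$. It has the form $w^{|i|}\sum_lc_l\overline{r_l(i)}$, and Cramer's rule gives $\ell^{(n)}(h)=(1-\rho)\mathcal D_n(h)/\mathcal D_n(1)$.

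By Proposition~\ref{rooteq}, $\ell$ is a competitor, so the minimum is at most $(\E[w^{-|K|/2}])^2$. With $R=w^{-1/4}$, the Cauchy--Schwarz inequality shows that $\|\ell-\ell^{(n)}\|_R$ is bounded in $n$. By Theorem~\ref{complete}, $\|\ell-\ell^{(n)}\|_1$ decays geometrically. So does $\|\ell-\ell^{(n)}\|_{\sqrt R}$, because $\|\nu\|_{\sqrt R}^2\le\|\nu\|_1\|\nu\|_R$.
\end{proof}

Taking $h(i)=\xi^i$ gives $L(\xi)/(1-\rho)$, and Proposition~\ref{pk} then gives the laws of $Q$ and $W$.

\subsection{The Exponential Kernel}\label{ss:exp}

For the model in Equation~\ref{expk}, the root functions can be listed one by one.

\begin{proposition}\label{explicit}
For each $k\ge1$, Equation~\ref{root} has exactly one root $x_k\in(0,1)$. Put $c_{kk}=1$ and, for $l=k-1,\dots,0$,
\[
c_{kl}=\frac{-x_k}{(k-l)(\beta-\alpha x_k)}\sum_{j=l+1}^k\frac{m^{j-l}}{(j-l)!}\Big(\lambda^*+\frac{\alpha l}{j-l+1}\Big)c_{kj}.
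\]
Then the functions $r_k(i)=\sum_{l=0}^kc_{kl}\binom il x_k^{i-l}$, $1\le k\le n$, form a basis of $\mathcal V_n$.
\end{proposition}

\begin{proof}
Here $x=x(z)=x_0(z)$ satisfies $z=xe^{m(1-x)}$, and
\[
\mathcal L_z=\lambda^*(xe^{mu}-1)+\beta\big(x(e^{mu}-1)-u\big)\partial_u .
\]
So $M$ is upper triangular, with distinct diagonal entries $\kappa_k(z)=\lambda^*(1-x)+k(\beta-\alpha x)$ and with
\[
M_{lj}=-x\,\frac{m^{j-l}}{(j-l)!}\Big(\lambda^*+\frac{\alpha l}{j-l+1}\Big),\qquad l<j .
\]
It is diagonalized by a unit upper triangular matrix that is analytic in $z$. The $k$th column of that matrix obeys the stated recursion, with $x$ in place of $x_k$.

For $k\ge1$ we have $|g(\kappa_k)|\le g(\beta-\alpha)<1$. By Rouch\'e's theorem, $z-g(\kappa_k(z))$ has exactly one zero $z_k$ in the disc, and this zero is simple. A sign change places it in $(0,1)$, and $x_k=x(z_k)$. The $z_k$ are distinct because $g$ is strictly decreasing. The principal part of $F_n$ at $z_k$ is therefore $r_k/(z-z_k)$ times a nonzero constant row vector.
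\end{proof}

For example, the first root equation is $L'(x_1)/L(x_1)=\lambda^*mx_1/(\beta-\alpha x_1)$. We next show that one may simply keep the first $n+1$ unknowns in the first $n+1$ equations. We use the following standard fact, which combines the Gohberg--Feldman theorem with its stability under compact perturbations \cite[Chapter~2]{bs}.

\begin{lemma}\label{section}
On the square-summable sequences, let $\mathbf T$ be a compact operator plus a Toeplitz operator whose symbol is the exponential of a continuous function. If $\mathbf T$ is injective then it is invertible, and for all large $n$ its sections $\mathbf T_n=(\mathbf T_{kj})_{0\le k,j\le n}$ are invertible with uniformly bounded inverses.
\end{lemma}

If $\mathbf Ts=e$ and $\mathbf P_n$ keeps the coordinates $0,\dots,n$, then $\mathbf T_n^{-1}\mathbf P_ne-\mathbf P_ns=\mathbf T_n^{-1}\mathbf P_n\mathbf T(s-\mathbf P_ns)$. Hence, in the Hilbert space norm,
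\begin{equation}\label{quasi}
\|s-\mathbf T_n^{-1}\mathbf P_ne\|\le C\|s-\mathbf P_ns\|.
\end{equation}

\begin{theorem}\label{hill}
Consider the $Hawkes/G/1$ queue with kernel $\alpha e^{-\beta t}$ and $\rho<1$. Suppose that $G(t)/t$ has a finite limit $g_0\ge0$ as $t\downarrow0$. Then for all large $n$ the system
\[
\sum_{j=0}^n\ell_j^{(n)}=1-\rho,\qquad\sum_{j=0}^nr_k(j)\,\ell_j^{(n)}=0\quad(1\le k\le n)
\]
has a unique solution. Extended by zeros, it satisfies $\|\ell-\ell^{(n)}\|_R=O(q^n)$ for every $R\ge1$ and every $q>0$. In particular $L$ is entire, and Equation~\ref{meanintro} holds.
\end{theorem}

\begin{proof}
We have $sg(s)\to g_0$ as $s\to\infty$. Write $\kappa_k=\kappa_k(z_k)\ge k(\beta-\alpha)$. Then $z_k$ and $x_k$ are $O(1/k)$. It follows that $\kappa_k/k\to\beta$, $kz_k\to t_0:=g_0/\beta$, and $kx_k\to t_0\varphi(0)$.

Fix $R>1$, and put $a_k(\xi)=\beta(z_k\varphi(\xi)-\xi)$ and $b_k(\xi)=\lambda^*(z_k\varphi(\xi)-1)$. For large $k$ the only zero of $a_k$ in $|\xi|\le3R$ is the simple zero $x_k$, and $(b_k+\kappa_k)/a_k$ has residue $-k$ there. The equation
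\[
(a_ku_k)'=(b_k+\kappa_k)u_k
\]
therefore has a solution $u_k$, unique up to scale, whose only singularity in this disc is a pole of order $k+1$ at $x_k$. The function $j\mapsto\oint_{|\xi|=R}\xi^ju_k(\xi)\dd\xi$ is a nonzero combination of $f_0,\dots,f_k$. The matrix $D(z_k)$ maps the function $j\mapsto\xi^j$ to $j\mapsto(b_k+a_k\partial_\xi)\xi^j$. Integration by parts then shows that the contour integral is an eigenfunction of $D(z_k)$ with eigenvalue $-\kappa_k$. So it is a nonzero multiple of $r_k$.

Uniformly on the annulus $R/2\le|\xi|\le2R$,
\[
\frac{b_k+\kappa_k}{a_k}=-\frac{k(1-mx_k)+O(1/k)}{\xi-z_k\varphi(\xi)}=-\frac k\xi-t_0\,\frac{\varphi(\xi)-\varphi'(0)\xi}{\xi^2}+o(1).
\]
The last fraction has zero residue at $0$, so it has a single-valued primitive $\Theta$. After scaling $u_k$, we get $\xi^{k+1}u_k(\xi)\to e^{-t_0\Theta(\xi)}$ uniformly on the annulus. Rescale $r_k$, for large $k$, so that $r_k(j)=\frac1{2\pi\ii}\oint\xi^ju_k\dd\xi$. This does not change the linear system.

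Let $r_0=1$ and $\mathbf T_{kj}=R^{k-j}r_k(j)$. Integrate over $|\xi|=2R$ when $k\ge j$, and over $|\xi|=R/2$ when $k<j$. For large $k$, this shows that $\mathbf T_{kj}$ differs from the $(k-j)$th Fourier coefficient of $\exp(-t_0\Theta(Re^{\ii\vartheta}))$ by at most $\epsilon_k2^{-|k-j|}$, where $\epsilon_k\to0$. The finitely many remaining rows are square-summable, because each $r_k$ is bounded. Thus $\mathbf T$ is a compact perturbation of a Toeplitz operator, as in Lemma~\ref{section}.

If $s$ is square-summable, then $\nu_j=R^{-j}s_j$ decays exponentially and $(\mathbf Ts)_k=R^k\nu(r_k)$. By Theorem~\ref{complete}, $\mathbf T$ is injective, hence invertible, and the solution of $\mathbf Ts=(1-\rho,0,0,\dots)$ is $s_j=R^j\ell_j$. Since $R>1$ was arbitrary, $\ell_j$ decays faster than any geometric sequence. Equation~\ref{quasi} now gives the error bound.

Finally, Cramer's rule gives $\sum_jj\ell_j^{(n)}=(1-\rho)\Delta_n'/\Delta_n$. The cluster size has mean $(1-m)^{-1}$ and second moment $(1-m)^{-3}$, and $\E[K]=m\lambda_\infty/\beta$. Substituting in Equation~\ref{mean} gives Equation~\ref{meanintro}.
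\end{proof}

\begin{remark}
The condition on $G$ holds for all phase-type, deterministic, lognormal and Pareto service times. The unconditional law of $K$ has generating function $\exp\big(\frac{\lambda^*}\beta\int_1^\xi\frac{\varphi(u)-1}{u-\varphi(u)}\dd u\big)$, whose radius of convergence is finite. So the mass discarded by truncating the arrival process at $K=n$ does not decay faster than geometrically, whereas the error in Theorem~\ref{hill} does.
\end{remark}

\section{$Hawkes/M/c+M$ Queue}\label{sec:erl}

We now turn to the Erlang-A queue. The arrivals follow Equation~\ref{expk}, there are $c$ exponential servers of rate $\mu$, and each waiting customer abandons at rate $\theta>0$. The pair $(K_t,Q_t)$ is an irreducible, non-explosive Markov chain. In place of the roots we use the characteristic curves that solve the infinite server queue in \cite{dp,koops}.

\subsection{Model Definitions and Technical Lemmas}

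Put $d_n=\mu\min(n,c)+\theta(n-c)^+$ and $\sigma=c\mu/\theta$. In terms of $L_n(\xi)=\E[\xi^K;Q=n]$, with $L_{-1}=0$, the balance equations are
\begin{equation}\label{rec}
d_{n+1}L_{n+1}=\beta\xi L_n'+(\lambda^*+d_n)L_n-\varphi\cdot(\beta L_{n-1}'+\lambda^*L_{n-1}),\qquad n\ge0 .
\end{equation}
The whole stationary law is thus determined by $L_0$. Given any function $L$ that is analytic in a disc of radius greater than one, set $L_0=L$, define $L_1,\dots,L_c$ by Equation~\ref{rec}, and put
\[
\Psi_L(\xi,y)=c\mu L_c(\xi)-y\varphi(\xi)\big(\beta L_{c-1}'(\xi)+\lambda^*L_{c-1}(\xi)\big).
\]
Summing Equation~\ref{rec} over $n<c$ at $\xi=1$ shows that $\Psi_L(1,1)=0$.

The characteristic starting at $(\xi,y)$ is given by $X_0=\xi$ and
\[
Y_t=1-(1-y)e^{-\theta t},\quad\dot X_t=\beta\big(Y_t\varphi(X_t)-X_t\big),\quad E_t=\exp\Big(\lambda^*\!\int_0^t\big(Y_u\varphi(X_u)-1\big)\dd u\Big).
\]
For $1<r<1/m$ we have $\varphi(r)<r$, and we may choose $\epsilon>0$ with $(1+\epsilon)\varphi(r)<r$. The flow then preserves the bidisc $|\xi|<r$, $|y|<1+\epsilon$. On this bidisc $|y\varphi'(\xi)|<mr<1$, so $(X_t,Y_t)\to(1,1)$ at a uniform exponential rate. Using the characteristic from $(\xi,0)$, we may therefore define
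\[
(\mathcal AL)(\xi)=\int_0^\infty Y_t^{\sigma-1}E_t\,\Psi_L(X_t,Y_t)\dd t+\mathcal E(\xi)\sum_{n<c}L_n(1),\qquad\mathcal E(\xi)=E_\infty .
\]
The function $\mathcal E$ is analytic in $|\xi|<1/m$. For $1<R<1/m$, the linear map $\mathcal A$ acts on the functions analytic in $|\xi|<R$ and is continuous for locally uniform convergence.

\begin{lemma}\label{reconstruct}
Let $L$ be analytic in $|\xi|<R$, where $1<R<1/m$. If $\mathcal AL=0$ then $L=0$. If $\mathcal AL=\mathcal E$ then the chain has a stationary law, and $L(\xi)=\E[\xi^K;Q=0]$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal AL=\zeta\mathcal E$ with $\zeta\in\{0,1\}$, and put $\Lambda_1=\zeta-\sum_{n<c}L_n(1)$. For $\Lambda(\xi,y)=\sum_{n\ge c}y^{n-c}L_n(\xi)$, the balance equations with $n\ge c$ are equivalent to
\begin{equation}\label{pde}
y\big[\beta(y\varphi-\xi)\Lambda_\xi+\theta(1-y)\Lambda_y+\lambda^*(y\varphi-1)\Lambda\big]+c\mu(1-y)\Lambda=\Psi_L .
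\end{equation}
Along characteristics this reads
\begin{equation}\label{char}
\frac{\mathrm d}{\mathrm dt}\big[Y_t^\sigma E_t\Lambda(X_t,Y_t)\big]=Y_t^{\sigma-1}E_t\Psi_L(X_t,Y_t).
\end{equation}
Fix $r\in(1,R)$ and the corresponding bidisc. We construct an analytic solution on it with $\Lambda(1,1)=\Lambda_1$.

For $y\notin(-\infty,0]$, integrating forward along the characteristic from $(\xi,y)$ gives the analytic solution
\[
\Lambda^{\rm out}(\xi,y)=y^{-\sigma}\Big(\Lambda_1E_\infty-\int_0^\infty Y_t^{\sigma-1}E_t\Psi_L(X_t,Y_t)\dd t\Big).
\]
For small $|y|$, parametrize the characteristic through $(\xi,y)$ by its second coordinate $u\in[0,y]$. Let $X(u)$ be its first coordinate, which remains in the disc of radius $R$. Let $e(u)$ be the exponential factor, normalized by $e(y)=1$. Then
\[
\Lambda^{\rm in}(\xi,y)=\int_0^1s^{\sigma-1}e(sy)\,\frac{\Psi_L(X(sy),sy)}{\theta(1-sy)}\dd s
\]
is a solution that is analytic near $y=0$, and $\Lambda^{\rm in}(\xi,0)=L_c(\xi)$. For small $y>0$, the equality $\Lambda^{\rm in}=\Lambda^{\rm out}$ is exactly the hypothesis $\mathcal AL=\zeta\mathcal E$ at the point $X(0)$. So the two solutions join analytically. A characteristic that starts on the negative $y$ axis enters the domain of $\Lambda^{\rm in}$ in finite time, before it reaches $y=0$. Integrating Equation~\ref{char} up to that time continues the solution across the rest of the axis.

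The Taylor coefficients of $\Lambda$ and of $L_0,\dots,L_{c-1}$ now form a complex solution of the balance equations. It decays exponentially and has total mass $\zeta$. The transition rates grow linearly, so the backward equation and dominated convergence show that this measure is invariant. A summable invariant measure of an irreducible chain is either zero or a multiple of the stationary law. This proves both claims.
\end{proof}

\begin{lemma}\label{diag}
There is $C_0>0$ such that $\mathcal A(\xi^j)=C_0\,j^{c-\sigma}\xi^j(1+o(1))$ as $j\to\infty$, uniformly on every annulus $R_1\le|\xi|\le R_2$ with $1<R_1<R_2<1/m$.
\end{lemma}

\begin{proof}
By Equation~\ref{rec}, $L_n$ is obtained from $L$ by a differential operator of order $n$ with entire coefficients. For $n\le c$ its leading coefficient is $(\beta\xi)^n/(n!\mu^n)$. For $L=\xi^j$ we therefore have, uniformly in $|X|\le R_2$ and $|y|\le1$,
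\[
\Psi_L(X,y)=j^cX^{j-c}\big(C_1X^c+O(|y|+1/j)\big),\qquad C_1=\frac{\beta^c}{(c-1)!\,\mu^{c-1}} .
\]
Since $\frac{\mathrm d}{\mathrm dt}|X_t|\le\beta(\varphi(|X_t|)-|X_t|)$, there are $\delta,t_1>0$ with $R_1e^{-\delta t_1}>1$ and $|X_t|\le|\xi|e^{-\delta\min(t,t_1)}$ for all $\xi$ in the annulus.

For $t>t_1$ we use $\Psi_L(1,1)=0$ and the exponential convergence of the flow. This part of the integral is $O(j^{c+1}|\xi|^je^{-\delta t_1j})$. The term $\mathcal E\sum_{n<c}L_n(1)$ is $O(j^c)$. Both are negligible compared with $j^{c-\sigma}|\xi|^j$.

For $t\le t_1$ substitute $t=s/j$. Uniformly in $\xi$, we have $jY_t\to\theta s$, $E_t\to1$ and $(X_t/\xi)^j\to e^{-\beta s}$. For $j\ge2c$ the normalized integrand is dominated by $Cs^{\sigma-1}e^{-\delta s/2}$. The result follows with $C_0=C_1\int_0^\infty(\theta s)^{\sigma-1}e^{-\beta s}\dd s$.
\end{proof}

\subsection{Stationary Distribution of the $Hawkes/M/c+M$ Queue}

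\begin{theorem}\label{erlang}
Consider the $Hawkes/M/c+M$ queue with kernel $\alpha e^{-\beta t}$, $0<\alpha<\beta$, and any $c\ge1$ and $\lambda^*,\mu,\theta>0$. Let $a_{kj}=[\xi^k]\mathcal A(\xi^j)$ and $e_k=[\xi^k]\mathcal E$. For all large $n$ the system
\[
\sum_{j=0}^na_{kj}\,\ell_j^{(n)}=e_k,\qquad0\le k\le n,
\]
has a unique solution. For every $q>m$ there is $R>1$ such that the stationary probabilities $\ell_j=\PP(Q=0,K=j)$ satisfy $\|\ell-\ell^{(n)}\|_R=O(q^n)$. All other stationary probabilities follow from $L_0=\sum_j\ell_j\xi^j$ by Equation~\ref{rec}.
\end{theorem}

\begin{proof}
Fix $1<R_1<R<R_2<1/m$. Put $\omega_j=C_0(j+1)^{c-\sigma}$ and $\mathbf T_{kj}=R^{k-j}a_{kj}/\omega_j$. Lemma~\ref{diag} and Cauchy's estimate on the circles of radii $R_1$ and $R_2$ give
\[
\big|\mathbf T_{kj}-1_{\{k=j\}}\big|\le\epsilon_j\max(R_1/R,\,R/R_2)^{|k-j|},\qquad\epsilon_j\to0 .
\]
So $\mathbf T$ is the identity plus a compact operator. A square-summable sequence $s$ defines a function $L=\sum_js_j\xi^j/(\omega_jR^j)$ that is analytic in $|\xi|<R$, and $(\mathbf Ts)_k=R^k[\xi^k]\mathcal AL$. By Lemma~\ref{reconstruct}, $\mathbf T$ is injective, so Lemma~\ref{section} applies.

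The sequence $(R^ke_k)$ is square-summable, and Lemma~\ref{reconstruct} identifies its preimage as $(\omega_jR^j\ell_j)$. As $R<1/m$ was arbitrary, $\ell_j=O(q^j)$ for every $q>m$. Equation~\ref{quasi}, applied with $R$ close to $1$, gives the error bound for any smaller radius.
\end{proof}

The usual performance measures require only $L_0,\dots,L_c$. By flow balance, the fraction of customers who wait is $1-\frac{\mu}{\lambda_\infty}\sum_{n=1}^cnL_n(1)$, and the fraction who abandon is $1-\frac{\mu}{\lambda_\infty}\big(c-\sum_{n<c}(c-n)L_n(1)\big)$.

\section{Conclusion and Final Remarks}

We have solved the stationary single server queue with Hawkes arrivals, for every phase-type kernel and every service distribution, and the Erlang-A queue for the exponential kernel. The tools that solve the infinite server queue turn out to contain the information needed for waiting as well. The closed moment systems give the root equations, and the characteristic curves give the boundary equation under abandonment.

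Several questions remain. Power-law kernels have no representation with finitely many types, so they are not covered here. Our convergence rates come with constants that we have not evaluated, and explicit constants would turn the determinants into certified numerical bounds. It would also be valuable to know whether the fast convergence in Theorem~\ref{hill} persists for every phase-type kernel, and whether the root equations extend to several servers with phase-type service.

\end{document}
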